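\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eop}{\hspace*{\fill}$\diamond$}
\newcommand{\ff}{\mathit{ff}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Two Firefighters Suffice in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A fire breaks out at a uniformly random vertex of a graph $G$. In each
  round, $k$ firefighters protect one vertex each, after which every
  unprotected neighbour of a burning vertex catches fire. The largest
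  expected fraction of the vertices that they can save is the
  \emph{$k$-surviving rate} $\rho_k(G)$. Esperet, van den Heuvel, Maffray
  and Sipma conjectured that $\rho_2$ is bounded away from zero on planar
  graphs. The corresponding statement is false for $\rho_1$, and was proved
  by Gordinowicz for $\rho_3$.

  We prove the conjecture: every planar graph $G$ on $n\ge2$ vertices has
  $\rho_2(G)\ge1/768$. Moreover, for every $\epsilon>0$, two firefighters
  can save more than $\epsilon n$ vertices for all but at most
  $16\sqrt{\epsilon}\,n$ choices of the starting vertex.
\end{abstract}

\section{Introduction}

In 1995 Hartnell~\cite{Har95} proposed the following process, now known as
the Firefighter Problem. A vertex $v$ of a graph $G$ catches fire. Each
round then consists of two moves: first $k$ firefighters protect, once and
for all, up to $k$ vertices that are not burning, and next every
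unprotected neighbour of a burning vertex catches fire. A vertex that never
burns is \emph{saved}. The early work on this process is surveyed
in~\cite{FM09}.

Let $sn_k(G,v)$ be the number of vertices saved by an optimal strategy. Cai
and Wang~\cite{CW09} averaged this quantity over the starting vertex, and
defined the \emph{$k$-surviving rate} of an $n$-vertex graph as
\[\rho_k(G)\:=\:\frac1{n^2}\sum_{v\in V(G)}sn_k(G,v).\]
Following Esperet, van den Heuvel, Maffray and Sipma~\cite{EHMS13}, the
\emph{firefighter number} $\ff(\cC)$ of a class~$\cC$ is the least $k$ for
which $\rho_k$ is bounded away from zero on the graphs of $\cC$ with two or
more vertices. We write $\cP$ for the class of planar graphs, and $\cP_g$
for its members of girth at least~$g$.

Cai and Wang asked for the value of $\ff(\cP)$. It is not 1, since
$\rho_1(K_{2,n})$ tends to 0 as $n$ grows. Esperet \emph{et al.}\ expected
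this lower bound to be the answer.

\begin{conjecture}[{\cite[Section 4]{EHMS13}}]\label{conj}
  $\ff(\cP)=2$.
\end{conjecture}

\noindent
Wang, Finbow and Wang~\cite{WFW10} showed that $\ff(\cP)\le5$. The bound
was lowered to 4 by Esperet \emph{et al.}~\cite{EHMS13} and by Kong, Wang
and Zhu~\cite{KWZ12}, and then to 3 by Gordinowicz~\cite{Gor15}. He proved
that $\rho_3(G)>2/21$ for planar $G$, with a strategy that uses the third
firefighter in the first round only. Two firefighters were known to suffice
for triangle-free planar graphs~\cite{EHMS13}, for planar graphs without
cycles of length 4, for those without cycles of length 5, for those without
cycles of length~6, and for connected planar graphs of average degree at
most $9/2-\epsilon$; see~\cite{Gor18} for the last result and for
references to the others. A statement that would imply
Conjecture~\ref{conj} appears in a paper of Floderus, Lingas and
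Persson~\cite{FLP13}, but Gordinowicz~\cite[Section~3]{Gor15} found an
error in its proof.

We prove Conjecture~\ref{conj}, in a form that applies to almost all
starting vertices.

\begin{theorem}\label{th:main}
  Let $G$ be a planar graph on $n\ge2$ vertices.

  \smallskip\noindent
  {\rm(1)}\quad For every $\epsilon>0$, at most $16\sqrt{\epsilon}\,n$
  vertices $v$ satisfy $sn_2(G,v)\le\epsilon n$.

  \smallskip\noindent
  {\rm(2)}\quad We have $\rho_2(G)\ge1/768$. Consequently, $\ff(\cP)=2$.
\end{theorem}

\noindent
Section~\ref{sec:weak} contains three preparatory lemmas,
Section~\ref{sec:strips} the main argument, and Section~\ref{sec:planar}
the count that yields Theorem~\ref{th:main}.

Our barriers are built from the fundamental cycles of a breadth-first
search tree. These are the separators of Lipton and Tarjan~\cite{LT79}, and
their use against a fire is due to Floderus \emph{et al.}~\cite{FLP13} and
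Gordinowicz~\cite{Gor15,Gor18}. If such a cycle passes through the starting
vertex $r$, it can have $2t+1$ vertices within distance $t$ of $r$. This is
one vertex too many, and it is the reason for the third firefighter
in~\cite{Gor15}. We do not try to remove this defect at every vertex.
Instead we show that if the firefighters do badly at a single vertex $r$ of
small degree, then they do well almost everywhere else. Failure at $r$
forces a long nested family of fundamental cycles through $r$. If the
firefighters also fail at a typical vertex $v$ between these cycles, then
shortest paths from $v$ can be spliced with the shortest cycle of the
family into a barrier that does work against the fire at~$r$.

The following simple criterion shows what such a barrier must achieve. Call
a set $X$ of vertices \emph{defensible from $v$} if, for every integer
$t\ge0$, at most $2t$ vertices of $X$ are within distance $t$ of $v$. In
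particular, $v\notin X$. Protecting the vertices of $X$ two at a time, in
order of their distance from $v$, the firefighters reach each of them
before a fire from $v$ does. They thus save every vertex outside the
component of $G-X$ that contains $v$.

\begin{lemma}\label{lem:walk}
  Let $v$ be a vertex and $\Gamma$ a closed walk of length $\ell$ in a
  connected graph. If $\Gamma$ contains distinct vertices $x,y$ with
  $\dist(v,x)+\dist(v,y)\ge\ell$, then $V(\Gamma)$ is defensible from~$v$.
\end{lemma}

\begin{proof}
  Write $f=\dist(v,\cdot)$ and assume $f(x)\ge f(y)$, so that
  $f(x)\ge\ell/2$. View $\Gamma$ as a cyclic sequence of $\ell$ positions;
  the values of $f$ at consecutive positions differ by at most 1. It
  suffices to show that if $0\le2t<\ell$, then $f>t$ at $\ell-2t$ or more
  positions.

  We have $f>t$ at all positions fewer than $f(x)-t$ steps away from an
  occurrence of $x$. These form an arc of $\min\{\ell,\,2f(x)-2t-1\}$
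  positions, which is enough if $2f(x)>\ell$. Otherwise
  $f(x)=f(y)=\ell/2$. Then $x$ and $y$ give two different arcs of
  $\ell-2t-1$ positions each, and their union has at least $\ell-2t$
  positions.
\end{proof}

\section{Weak vertices}\label{sec:weak}

In this section and the next, $G$ is a plane triangulation on $n\ge4$
vertices, $\cF$ is the set of its $2n-4$ faces, and $h$ is a positive
integer. A vertex $v$ is \emph{weak} if $sn_2(G,v)\le h$.

We measure regions by their number of faces. A simple plane graph on
$m\ge3$ vertices has at most $2m-4$ faces, so
\begin{equation}\label{eq:faces}
  \text{any $j$ faces of $G$ are together incident with at least $j/2$
    vertices,}
\end{equation}
and with more than $j/2$ vertices if $j\ge1$.

Every closed walk $\Gamma$ splits $\cF$ into two sets, its \emph{sides}
(one of which may be empty), such that an edge is traversed an odd number
of times exactly when its two faces lie in different sides. For a cycle,
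these are the faces inside and the faces outside. If a vertex $v$ is not on
$\Gamma$, then all faces incident with $v$ lie in one side, and we call the
other one the \emph{far side} of $\Gamma$ from $v$. We write $|\Gamma|$ for
the length of a walk, and $P[x,y]$ for the part of $P$ between $x$ and $y$.

We also use the standard duality for a spanning tree $T$ of a connected
plane graph. The edges outside $T$ form a spanning tree $T^*$ of the dual,
and for each such edge $e$, the sides of the fundamental cycle of $e$ are
the two components of $T^*-e$.

\begin{lemma}\label{lem:small}
  Let $v$ be weak, and let $\Gamma$ be a closed walk containing distinct
  vertices $x,y$ with $|\Gamma|\le\dist(v,x)+\dist(v,y)$. Then $v$ is not
  on $\Gamma$, and the far side of $\Gamma$ from $v$ has fewer than $2h$
  faces.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:walk}, the firefighters can protect $V(\Gamma)$. Two
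  adjacent vertices off $\Gamma$ have all their faces in the same side, so
  every vertex incident with a face of the far side is saved. There are at
  most $h$ such vertices, and the bound follows from~\eqref{eq:faces}.
\end{proof}

\begin{lemma}\label{lem:interval}
  Let $v$ be weak, let $u$ be a neighbour of $v$, and let $ab$ be an edge.
  Let $H$ be the set of vertices other than $v$ that lie on a shortest path
  from $v$ to $a$, or from $v$ to $b$, whose first edge is $vu$. Then
  $|H|\le h$.
\end{lemma}

\begin{proof}
  Let $U$ be the component of $G-H$ containing $v$, and let $X$ be the set
  of vertices of $H$ with a neighbour in $U$. Protecting $X$ saves all of
  $H$. So it suffices to show that $X$ has at most two vertices at each
  distance $t\ge1$ from $v$.

  Suppose $x_1,x_2,x_3\in X$ are at distance $t$ from $v$; then $t\ge2$.
  Let $H^-$ and $H^+$ consist of the vertices of $H$ at distance less than
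  $t$ and more than $t$ from $v$, respectively. The set $H^-$ induces a
  connected graph containing $u$, and each $x_i$ has a neighbour in it.
  Every vertex of $H^+$ is joined within $H^+$ to $a$ or to $b$, so $H^+$
  also induces a connected graph. Each $x_i\notin\{a,b\}$ has a neighbour
  in $H^+$, and in particular $H^+$ is not empty. If $x_i\in\{a,b\}$, then
  $H^+$ must contain the other end of $ab$, so again $x_i$ has a neighbour
  in $H^+$. Contracting $U$, $H^-$ and $H^+$ now gives a $K_{3,3}$-minor,
  which is impossible.
\end{proof}

\noindent
The next lemma applies the argument of Lipton and Tarjan inside a disc. It
says that a weak vertex outside a large disc lies on a walk between two
boundary vertices that is no longer than either of the boundary arcs.

\begin{lemma}\label{lem:disc}
  Let $v$ be weak, and let $C$ be a cycle avoiding $v$ whose far side from
  $v$ has at least $6h$ faces. Then $C$ has vertices $p,q$ whose distance
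  along $C$ is at least $\dist(v,p)+\dist(v,q)$.
\end{lemma}

\begin{proof}
  Write $f=\dist(v,\cdot)$, let $W$ be the far side, and let $\Delta$ be
  the closed disc formed by the faces of $W$. For each vertex in the
  interior of $\Delta$, choose an edge to a neighbour closer to $v$.
  Following chosen edges from a vertex $x$ of $\Delta$, we arrive at a
  vertex $\pi(x)$ of $C$ after $f(x)-f(\pi(x))$ steps.

  The chosen edges and all but one of the edges of $C$ form a spanning tree
  of the graph drawn in $\Delta$. By duality, the other interior edges of
  $\Delta$ form a tree on the node set $W$. This tree has maximum degree at
  most 3, so it has an edge $xy$ whose deletion leaves two parts $W_1,W_2$
  with at least $\lceil(|W|-1)/3\rceil\ge2h$ faces each.

  Let $p=\pi(x)$ and $q=\pi(y)$, and let $d$ be their distance along $C$.
  Go from $p$ to $x$ along chosen edges, then to $y$, then to $q$ along
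  chosen edges, and return to $p$ in $d$ steps along $C$. The far side of
  this closed walk from $v$ is $W_1$ or $W_2$. By Lemma~\ref{lem:small},
  its length satisfies
  \[f(x)-f(p)+1+f(y)-f(q)+d\:\ge\:f(x)+f(y)+1,\]
  that is, $d\ge f(p)+f(q)$.
\end{proof}

\section{Strips}\label{sec:strips}

Fix a weak vertex $r$, of degree $D\ge3$, and write $f=\dist(r,\cdot)$. Let
$T$ be a breadth-first search tree rooted at $r$. The \emph{colour} of a
vertex $x\ne r$ is the neighbour of $r$ on the path of $T$ from $r$ to $x$.
An edge of $G-r$ is \emph{mixed} if its ends have different colours.

No edge of $T$ is mixed. An edge outside $T$ is mixed exactly when its
fundamental cycle passes through $r$, that is, when both sides of this
cycle contain a face incident with $r$. The $D$ faces incident with $r$ are
leaves of $T^*$, since each has two edges in $T$. So the mixed edges form
the smallest subtree of $T^*$ containing these faces. This subtree has $D$
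leaves and hence $D-2$ nodes of degree 3. We call these $2D-2$ faces
\emph{special}; they cut the subtree into $2D-3$ paths.

Let $F_0,e_0,F_1,\ldots,e_N,F_{N+1}$ be one of these paths. For
$1\le i\le N$, the triangle $F_i$ has exactly two mixed edges, $e_{i-1}$
and $e_i$. So there are colours $u,u'$ such that, for all $i$, we can write
$e_i=a_ib_i$ with $a_i$ of colour $u$ and $b_i$ of colour $u'$. Let $P_i$
and $Q_i$ be the paths of $T$ from $r$ to $a_i$ and to $b_i$. Together with
$e_i$ they form a cycle $C_i$ of length
\[\ell_i\:=\:f(a_i)+f(b_i)+1.\]
Let $A_i$ be the side of $C_i$ containing $F_0$. Then
$A_0\subset A_1\subset\cdots\subset A_N$, and we call $A_N\setminus A_0$ a
\emph{strip}. Reversing the path replaces the sets $A_i$ by their
complements and leaves the strip unchanged.

\begin{observation}\label{obs:strip}\mbox{}

  \noindent
  {\rm(a)}\quad Every face that is not special lies in exactly one strip,
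  and no special face lies in a strip.

  \noindent
  {\rm(b)}\quad We have $|A_i\setminus A_{i-1}|\le2h$ for $1\le i\le N$.

  \noindent
  {\rm(c)}\quad Every vertex incident with a face of $A_N\setminus A_0$ has
  colour $u$ or $u'$. For $i<j$, the only mixed edges incident with faces
  of $A_j\setminus A_i$ are $e_i,\ldots,e_j$.
\end{observation}

\noindent
To see this, let $xy$ be the third edge of $F_i$. The set
$A_i\setminus A_{i-1}$ consists of $F_i$ and, if $xy\notin E(T)$, the
component $Y$ of $T^*-xy$ that avoids $F_i$. Since all edges of $T^*$ at a
special face are mixed, this gives~(a). No face of $Y$ is incident with $r$
or with a mixed edge, so all vertices of these faces have the colour of $x$
and $y$. This gives~(c). Finally, $Y$ is the far side from $r$ of the
fundamental cycle of $xy$. That cycle has length less than $f(x)+f(y)$, so
$|Y|<2h$ by Lemma~\ref{lem:small}, and (b) follows.\eop

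\bigskip\noindent
The main step of the paper shows that the weak vertices well inside a strip
are confined to a few of the sets bounded in Lemma~\ref{lem:interval}.

\begin{theorem}\label{th:strip}
  Let $0\le L<K<M\le N$ be such that
  \[|A_L|\ge8h,\qquad|\cF\setminus A_M|\ge8h,\qquad
  |A_M\setminus A_K|\ge6h,\]
  and such that $\ell_M\le\ell_i$ for all $L\le i\le M$. Then every weak
  vertex incident with a face of $A_K\setminus A_L$ lies on a shortest path
  from $r$ to an end of $e_L$, $e_K$ or $e_M$.
\end{theorem}

\begin{proof}
  Suppose that the weak vertex $v$ is a counterexample. Then $v$ is on none
  of $C_L,C_K,C_M$, so all its faces lie in $A_K\setminus A_L$. By
  Observation~\ref{obs:strip}\,(c) and symmetry, we may assume that $v$ has
  colour $u$. Put
  \[g=\dist(v,\cdot),\qquad\sigma=f+g,\qquad\delta=\dist(r,v).\]
  The triangle inequality gives $\sigma\ge\delta$ and $|f-g|\le\delta$ at
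  every vertex. Along a shortest path starting at $v$, both $\sigma$ and
  $g-f$ are non-decreasing. Moreover,
  \begin{equation}\label{eq:generic}
    f(x)-g(x)<\delta\qquad\text{for every vertex $x$ of $C_L$, $C_K$ or
      $C_M$.}
  \end{equation}
  Indeed, equality would put $v$ on a shortest path from $r$ to $x$, and
  such a path extends along $T$ to a shortest path to an end of $e_L$,
  $e_K$ or $e_M$.

  Call a vertex $x$ \emph{free} if $g(x)-f(x)<\delta$, that is, if no
  shortest path from $v$ to $x$ contains~$r$. The vertex $r$ itself is not
  free. We will use Lemma~\ref{lem:disc} twice, in the following form.

  \begin{claim}\label{cl:pair}
    Let $R$ be a path starting at $r$, and let $Q$ be an initial subpath of
    $Q_L$ or $Q_M$ meeting $R$ only in $r$. Suppose that $R$, $Q$ and an
    edge between their last vertices form a cycle $C$ that avoids $v$ and
    whose far side from $v$ has at least $6h$ faces. For $x$ on $R$, put
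    $\lambda(x)=|R[r,x]|$, and suppose that $\lambda(x)-g(x)<\delta$ for
    all such $x$. Then there are a vertex $p\ne r$ on $R$ and a free vertex
    $q$ on $Q$ such that
    \[g(p)+g(q)\le\lambda(p)+f(q)\qquad\text{and}\qquad
    \lambda(p)+g(p)+\sigma(q)\le|C|.\]
  \end{claim}

  \noindent
  Set $\lambda=f$ on $Q$. By~\eqref{eq:generic}, we have $\lambda-g<\delta$
  on all of $C$, and $\lambda+g\ge\sigma\ge\delta$. Let $p,q$ be given by
  Lemma~\ref{lem:disc} for $v$ and $C$. If both were on $R$, or both on
  $Q$, say with $\lambda(p)\le\lambda(q)$, then
  $g(p)+g(q)\le\lambda(q)-\lambda(p)$, and so
  \[\delta\:\le\:\lambda(p)+g(p)\:\le\:\lambda(q)-g(q)\:<\:\delta.\]
  Hence we may assume that $p$ is on $R-r$ and $q$ is on $Q-r$. The two
  arcs of $C$ between them have lengths $\lambda(p)+f(q)$ and
  $|C|-\lambda(p)-f(q)$, and both are at least $g(p)+g(q)$. These are the
  required inequalities. The first one gives
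  $g(q)-f(q)\le\lambda(p)-g(p)<\delta$, so $q$ is free.\eop

  \bigskip\noindent
  Apply Claim~\ref{cl:pair} to $C_M$, whose far side from $v$ is
  $\cF\setminus A_M$, with $R=P_M$ and $Q=Q_M$. We obtain a vertex $p\ne r$
  on $P_M$ and a free vertex $q$ on $Q_M$ with
  \begin{equation}\label{eq:pq}
    g(p)+g(q)\le f(p)+f(q)\qquad\text{and}\qquad
    \sigma(p)+\sigma(q)\le\ell_M.
  \end{equation}
  These two vertices are fixed from now on. Let $\mu$ be the minimum of
  $\sigma$ over the free vertices of $Q_L\cup Q_M$.

  \begin{claim}\label{cl:cross}
    Let $z$ be a free vertex of $Q_L\cup Q_M$ with $\sigma(z)=\mu$. Then
    every shortest path from $v$ to $z$ traverses some edge $e_j$ with
    $L\le j\le M$, in the direction from $a_j$ to $b_j$.
  \end{claim}

  \noindent
  Let $S$ be such a path. By monotonicity, all its vertices are free and
  satisfy $\sigma\le\mu$; in particular $S$ avoids $r$. After shortening
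  $S$, we may therefore assume that $z$ is its only vertex on
  $Q_L\cup Q_M$. Let $y$ be the last vertex of $S$ on $P_L\cup P_M$, or
  $y=v$ if there is none, and let $B=S[y,z]$. Then $y$ has colour $u$, $z$
  has colour $u'$, and no internal vertex of $B$ lies on $C_L\cup C_M$.

  If $B$ is a single edge of $C_L$ or $C_M$, it is $e_L$ or $e_M$ and we
  are done. Otherwise, the faces incident with the edges of $B$ all lie in
  the same one of the sets $A_L$, $A_M\setminus A_L$ and
  $\cF\setminus A_M$. If this set is $A_M\setminus A_L$, then
  Observation~\ref{obs:strip}\,(c) shows that $B$ has a step from colour
  $u$ to colour $u'$, and that this step uses one of $e_L,\ldots,e_M$.

  It remains to rule out the other two sets. Let $(W,i)$ be $(A_L,L)$ or
  $(\cF\setminus A_M,M)$, and suppose that $B$ runs through $W$. Then
  $y\ne v$. Both $y$ and $z$ are incident with a face in $W$ and, being on
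  $C_L\cup C_M$, with a face outside $W$. So they lie on $C_i$, with $y$ on
  $P_i$ and $z$ on $Q_i$. The path $B$ divides $W$ into two parts: a part
  $W'$ bounded by the cycle $C'=P_i[r,y]\cup B\cup Q_i[r,z]$, and a part
  $W''$ bounded by the cycle $C''$ consisting of $B$ and the arc of $C_i$
  from $y$ to $z$ through $e_i$.

  Since $z$ is free,
  \[|B|\:=\:g(z)-g(y)\:<\:f(z)+\delta-g(y)\:\le\:f(z)+f(y).\]
  Hence $|C''|=|B|+\ell_i-f(y)-f(z)\le f(a_i)+f(b_i)$. As $r$ is incident
  with a face outside $W$, the far side of $C''$ from $r$ is $W''$. So
  Lemma~\ref{lem:small} gives $|W''|<2h$, and therefore $|W'|>6h$.

  The cycle $C'$ avoids $v$, and its far side from $v$ is $W'$. We apply
  Claim~\ref{cl:pair} to it, with $Q=Q_i[r,z]$ and with $R$ consisting of
  $P_i[r,y]$ followed by $B-z$. The hypothesis on $\lambda$ follows
  from~\eqref{eq:generic}, because $\lambda=f$ on $P_i[r,y]$, while
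  $\lambda-g$ has the constant value $f(y)-g(y)$ on $B-z$. We obtain a
  vertex $p'$ on $R$ and a free vertex $q'$ on $Q_i$ with
  \[\delta+\sigma(q')\:\le\:\lambda(p')+g(p')+\sigma(q')\:\le\:|C'|\:=\:
  f(y)-g(y)+\sigma(z)\:<\:\delta+\mu.\]
  This contradicts the definition of $\mu$.\eop

  \bigskip\noindent
  Take $z$ as in Claim~\ref{cl:cross}, a shortest path $S$ from $v$ to $z$,
  and an edge $e_j$ on $S$ given by the claim. Using $g(b_j)=g(a_j)+1$, the
  minimality of $\ell_M$, and~\eqref{eq:pq}, we find
  \begin{align*}
    \mu\:\ge\:\sigma(b_j)\:&=\:f(b_j)+g(a_j)+1\:\ge\:
    f(b_j)+f(a_j)-\delta+1\:=\:\ell_j-\delta\\
    &\ge\:\ell_M-\delta\:\ge\:\ell_M-\sigma(p)\:\ge\:\sigma(q)\:\ge\:\mu.
  \end{align*}
  So equality holds throughout. In particular $\sigma(q)=\mu$, and we may
  assume that $z=q$ was our choice. For the resulting $S$ and $j$, the
  equalities read
  \begin{equation}\label{eq:tight}
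    \sigma(p)=\delta,\qquad f(a_j)-g(a_j)=\delta,\qquad
    \sigma(b_j)=\sigma(q),\qquad\ell_j=\ell_M=\sigma(p)+\sigma(q).
  \end{equation}

  Since $f-g$ is non-increasing along $S$ and never exceeds $\delta$, it
  equals $\delta$ on all of $S[v,a_j]$. By~\eqref{eq:generic} this path
  avoids $C_K$, so all faces incident with $a_j$ lie in $A_K$. One of the
  faces of $e_j$ lies outside $A_j$, and hence $j<K$. It follows that
  \begin{equation}\label{eq:large}
    |A_M\setminus A_j|\:\ge\:6h.
  \end{equation}

  Let $Z$ be the walk from $p$ to $q$ made of a shortest path from $p$ to
  $v$ followed by $S$. Let $Z_1$ be its part before the edge $e_j$ of $S$,
  and $Z_2$ its part after that edge. We define three closed walks:

  \medskip\noindent
  $\Gamma_0$ consists of $Z$ and the arc of $C_M$ between $q$ and $p$
  through $e_M$;

  \smallskip\noindent
  $\Gamma_1$ consists of $P_M[u,p]$, $Z_1$ and $P_j[u,a_j]$;

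  \smallskip\noindent
  $\Gamma_2$ consists of $Q_M[u',q]$, $Z_2$ and $Q_j[u',b_j]$.

  \begin{claim}\label{cl:three}
    Each of $\Gamma_0,\Gamma_1,\Gamma_2$ avoids $r$, and its far side from
    $r$ has fewer than $2h$ faces.
  \end{claim}

  \noindent
  By~\eqref{eq:tight},
  \begin{align*}
    |\Gamma_1|&=\bigl(f(p)-1\bigr)+g(p)+g(a_j)+\bigl(f(a_j)-1\bigr)
    =2f(a_j)-2,\\
    |\Gamma_2|&=\bigl(f(q)-1\bigr)+g(q)-g(b_j)+\bigl(f(b_j)-1\bigr)
    =2f(b_j)-2.
  \end{align*}
  If $\Gamma_1$ has length 0, its far side is empty. Otherwise
  Lemma~\ref{lem:small} applies to $r$ and $\Gamma_1$, with $a_j$ and the
  next vertex of the walk as the two distinguished vertices. The same holds
  for $\Gamma_2$ and~$b_j$.

  The length of $\Gamma_0$ is $g(p)+g(q)+\ell_M-f(p)-f(q)$. This is at most
  $\ell_M$ by~\eqref{eq:pq}. By~\eqref{eq:tight} it equals $2g(p)+2g(q)$,
  and so it is even. If $\ell_M$ is odd, then
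  $|\Gamma_0|\le\ell_M-1=f(a_M)+f(b_M)$, and Lemma~\ref{lem:small} applies.

  If $\ell_M=\ell_j$ is even, then $e_j$ has an end $x$ and $e_M$ has an
  end $y$ with $f(x)=f(y)=\ell_M/2$, the other end of each edge being one
  step closer to $r$. We have $f(x)-g(x)=\delta$: for $x=a_j$ this is part
  of~\eqref{eq:tight}, and for $x=b_j$ both $f$ and $g$ increase by 1 from
  $a_j$ to $x$. So $x$ is not on $C_M$, by~\eqref{eq:generic}. Thus $x$ and
  $y$ are distinct vertices of $\Gamma_0$ with $|\Gamma_0|\le f(x)+f(y)$,
  and Lemma~\ref{lem:small} applies again.\eop

  \bigskip\noindent
  Counting edges modulo 2, we have $\Gamma_0+\Gamma_1+\Gamma_2=C_j+C_M$. So
  the symmetric difference of the three far sides in Claim~\ref{cl:three}
  is either $A_M\setminus A_j$ or its complement. It contains no face
  incident with $r$, and hence it is $A_M\setminus A_j$. This gives
  $|A_M\setminus A_j|<6h$, contradicting~\eqref{eq:large}.
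\end{proof}

\section{Planar graphs}\label{sec:planar}

Summing over the strips, we can now bound the number of weak vertices in
terms of the degree of any one of them.

\begin{theorem}\label{th:count}
  Let $G$ be a plane triangulation on $n\ge4$ vertices, and let $h$ be a
  positive integer. If some vertex $r$ of degree $D$ satisfies
  $sn_2(G,r)\le h$, then at most $28\,(2D-3)\,h$ vertices $v$ satisfy
  $sn_2(G,v)\le h$.
\end{theorem}

\begin{proof}
  We use the strips of $r$ and the notation of Section~\ref{sec:strips}.

  \begin{claim}\label{cl:core}
    Every strip has a subset, its \emph{core}, that contains all but at
    most $36h-4$ of its faces and is incident with at most $10h$ weak
    vertices.
  \end{claim}

  \noindent
  If the strip has fewer than $20h$ faces, take the empty set. Otherwise,
  let $L$ be the smallest index with $|A_L\setminus A_0|\ge8h$, and $L'$
  the largest with $|A_N\setminus A_{L'}|\ge8h$. By
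  Observation~\ref{obs:strip}\,(b), each of these two sets has at most
  $10h-1$ faces, so $L<L'$. Choose $M$ with $L\le M\le L'$ so that $\ell_M$
  is as small as possible.

  If $|A_M\setminus A_L|\ge6h$, let $K$ be the largest index with
  $|A_M\setminus A_K|\ge6h$; otherwise let $K=L$. In both cases
  $|A_M\setminus A_K|\le8h-1$. Define $K'$ between $M$ and $L'$
  symmetrically. We take $(A_K\setminus A_L)\cup(A_{L'}\setminus A_{K'})$
  as the core. It misses at most $2\,(10h-1)+2\,(8h-1)=36h-4$ faces of the
  strip.

  Theorem~\ref{th:strip} applies to $L,K,M$ if $K>L$, and to $L',K',M$,
  with the path reversed, if $K'<L'$. So every weak vertex $v$ incident
  with the core lies on a shortest path from $r$ to an end of one of the
  five edges $e_L,e_K,e_M,e_{K'},e_{L'}$. Replace the part of this path
  from $r$ to $v$ by the corresponding path of $T$. Since $v$ has colour
  $u$ or $u'$, the first edge is now $ru$ or $ru'$. By
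  Lemma~\ref{lem:interval}, there are at most $5\cdot2\cdot h$ such
  vertices $v$.\eop

  \bigskip\noindent
  By Observation~\ref{obs:strip}\,(a) and since $D\ge3$, the total number
  of faces in the cores is at least
  \[(2n-4)-(2D-2)-(2D-3)(36h-4)\:\ge\:2n-36\,(2D-3)\,h.\]
  By~\eqref{eq:faces}, at most $18\,(2D-3)\,h$ vertices are incident with
  no core. Among the other vertices, at most $10\,(2D-3)\,h$ are weak.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  At least one vertex can always be saved, so in~(1) we may assume that
  $h=\lfloor\epsilon n\rfloor\ge1$. The bound is then trivial for $n\le3$.
  A strategy for a graph also works in each of its spanning subgraphs, so
  we may further assume that $G$ is a plane triangulation on $n\ge4$
  vertices.

  Let $w$ be the number of weak vertices. Suppose $w>0$, and let $D$ be the
  smallest degree of a weak vertex. All degrees are at least 3 and
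  $\sum_v(\deg(v)-3)=3n-12$, so $w\,(D-3)\le3n$. Together with $w\le n$,
  this gives $w\,(2D-3)\le9n$. By Theorem~\ref{th:count},
  \[w^2\:\le\:28\,(2D-3)\,h\,w\:\le\:252\,h\,n\:\le\:256\,\epsilon\,n^2,\]
  which proves~(1).

  For~(2), let $v$ be a uniformly random vertex. Then
  \[\rho_2(G)\:=\:\int_0^1\Pr\bigl[sn_2(G,v)>\epsilon n\bigr]\,d\epsilon
  \:\ge\:\int_0^{1/256}\bigl(1-16\sqrt{\epsilon}\,\bigr)\,d\epsilon
  \:=\:\frac1{768}.\]
  Thus $\ff(\cP)\le2$, and the graphs $K_{2,n}$ show that equality holds.
\end{proof}

\section{Conclusion}

Theorem~\ref{th:main} determines the number of firefighters needed in
planar graphs. It also answers a question of
Gordinowicz~\cite[Section~4]{Gor18}, who asked for a positive lower bound
on $\rho_2$ for planar graphs without cycles of an arbitrary prescribed
length. The constant $1/768$ is unlikely to be close to the truth, and on
some subclasses better constants are known; for instance, $\rho_2>1/9$ for
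triangle-free planar graphs~\cite{Gor18}.

The square root in Theorem~\ref{th:main}\,(1) comes from the dependence on
$D$ in Theorem~\ref{th:count}. If a triangulation has a weak vertex of
bounded degree, then the number of its weak vertices is linear in $h$. We
do not know whether this holds without the assumption on the degree.

\begin{question}
  Is there a constant $c$ such that, for every $h\ge1$, every planar graph
  $G$ has at most $c\,h$ vertices $v$ with $sn_2(G,v)\le h$?
\end{question}

\noindent
Finally, we have $\ff(\cP_3)=2$ by Theorem~\ref{th:main}, $\ff(\cP_4)=2$
by~\cite{EHMS13}, and $\ff(\cP_g)=1$ for $g\ge7$ by a theorem of Wang,
Finbow and Wang~\cite{WFW14}. In the two remaining cases $g=5$ and $g=6$,
the value is 1 or 2. Esperet \emph{et al.}~\cite{EHMS13} also conjectured
that $\ff(\cP_5)=1$. The present method does not decide this, since a
barrier as in Lemma~\ref{lem:walk} may keep both firefighters busy in every
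round.

\end{document}
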